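\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{sublemma*}{Sublemma}

\newcommand{\wh}[1]{\hat{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\rmdeg}{\mathrm{deg}}
\newcommand{\Dd}{\mathrm{d}}
\newcommand{\Or}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{id}}
\DeclareMathOperator{\im}{im}
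\DeclareMathOperator{\Char}{char}

\begin{document}

\title{Square-zero extensions and Hodge decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek proved that a CDGA $V$ with a perfect pairing of degree $n$ on cohomology is a retract of a quasi-isomorphic CDGA with a Hodge decomposition if $V$ is 1-connected (with a proviso in characteristic~$2$), or if $V$ is connected, of finite type, and $n$ is odd.
We give a short proof of this theorem in its full generality.
We tensor $V$ once with a square-zero algebra of linear functionals on $V$ and write down the Hodge decomposition of the result.
The proof uses no induction, no free algebras, and no finite type assumption.
The existence and uniqueness theorems for differential Poincar\'e duality models follow from the same construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:1}

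An \emph{orientation} of degree $n\in\N_0$ on a non-negatively graded unital commutative differential graded algebra (\emph{CDGA}) $(V,\Dd)$ over a field $\K$ is a linear map $\Or\colon V\to\K$ that vanishes outside $V^n$ and on $\im\Dd$, but not on $\ker\Dd$.
It gives rise to the pairing $\la v,w\ra\coloneqq\Or(vw)$.
The triple $(V,\Dd,\Or)$ is an \emph{oriented Poincar\'e DGA} (\emph{oriented PDGA}) if this pairing is perfect on the cohomology $\Hh(V)$, and a \emph{differential Poincar\'e duality algebra} (\emph{dPD algebra}) if it is perfect on $V$ as well.
If only the orientation $\Or_*$ of $\Hh(V)$ is given, we speak of a \emph{PDGA}.
A \emph{PDGA morphism} is a DGA morphism that respects $\Or_*$.
Two PDGAs joined by a zig-zag of PDGA quasi-isomorphisms are \emph{weakly homotopy equivalent}, and a dPD algebra in the class of $V$ is a \emph{dPD model} of~$V$.

A \emph{Hodge decomposition} of an oriented PDGA is a splitting
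\[
	V=\HH\oplus\im\Dd\oplus C\quad\text{with}\quad \ker\Dd=\HH\oplus\im\Dd\quad\text{and}\quad C\perp\HH\oplus C.
\]
If one exists, $V$ is \emph{of Hodge type}.
Fiorenza, Kawai, L\^e \& Schwachh\"ofer~\cite{FKLS} observed that the radical of the pairing is then acyclic, so that dividing by it gives a dPD model when $V$ is of finite type.
Lambrechts \& Stanley~\cite{LS} had constructed dPD models by enlarging $V$ until the radical becomes acyclic.
H\'ajek~\cite{Hajek} showed that $V$ can be enlarged so as to become of Hodge type, in the following sense.

\begin{definition}\label{Def:Extension}
An \emph{extension of Hodge type} of an oriented PDGA $(V,\Dd,\Or)$ is an oriented PDGA $(\wh V,\Dd,\wh\Or)$ of Hodge type of the same degree that contains $V$ as a dg-subalgebra and satisfies $\wh\Or|_V=\Or$, together with a PDGA quasi-isomorphism $\pi\colon\wh V\to V$ such that $\pi|_V=\Id$.
\end{definition}

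Our purpose is to give a simple proof of his main results \cite[Theorems~1.1 and~1.2]{Hajek}, which we state next.
Both are special cases of Proposition~\ref{Prop:Extension}.

\begin{theorem}[1-Connected case]\label{Thm:1}
Let $V$ be a 1-connected oriented PDGA of degree $n\in\N_0$ over any field $\K$.
In the case that $\Char(\K)=2$ and $n\ge4$ is even, suppose that $V^{n/2}$ has a Hodge decomposition.
Then $V$ has a connected extension of Hodge type, which is 1-connected if $n\neq4$ and of finite type if $V$ is.
\end{theorem}

\begin{theorem}[Connected case]\label{Thm:2}
Let $V$ be a connected oriented PDGA of degree $n\in\N_0$ over any field $\K$.
In the case that $n$ is even, suppose that $V^{n/2}$ has a Hodge decomposition.
Then $V$ has a connected extension of Hodge type, which is of finite type if $V$ is.
\end{theorem}

Theorem~\ref{Thm:2} is slightly stronger than the original, where $V$ has to be of finite type.
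The conditions in the middle degree and the exception $n=4$ cannot simply be omitted; see \cite[Examples~6.2 and~6.3]{Hajek} and \cite[Example~4.2]{Hajek26}.

The proof in~\cite{Hajek} runs through the degrees $k\ge n/2$.
In each of them it tensors $V$ with a free acyclic CDGA, whose exact generators are used to correct~$C^k$, and it checks case by case that the earlier corrections survive.
In characteristic $p$, the free algebra needs infinitely many further generators, and its acyclicity is proven by a spectral sequence.
If $V^1\neq0$, each step has to be repeated until a certain dimension stabilizes.
The simplest argument known to us is in H\'ajek's recent paper~\cite{Hajek26}.
There he adjoins generators dual to the whole of $C^{n-k}$.
This gives a new extension in the middle degree \cite[Proposition~2.1]{Hajek26} and, as outlined in \cite[Remark~2.2]{Hajek26}, removes the repetition at fixed~$k$.
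The induction over $k$, the free algebras with their modification in characteristic $p$, and the finite type assumption remain.

We make two changes.
First, \emph{all products of new elements are set to zero}.
The new elements then form an ideal that is acyclic over every field and perpendicular to itself.
Second, \emph{all degrees are treated at once}.
We let $A$ be the lower half of $C$, let $Y$ be the shifted dual of the acyclic complex $A\oplus\Dd A$, and put
\[
	\wh V\coloneqq(\K\oplus Y)\otimes V,\qquad Y\cdot Y\coloneqq0,\qquad \wh\Or(v+y\otimes w)\coloneqq\Or(v)+y(w).
\]
No induction is needed, for the following reason.
Of two elements that pair nontrivially, one has degree at most $n/2$, and in these degrees $\wh V$ hardly differs from~$V$.
So a single inspection of the degrees next to $n/2$ suffices, after which formula~\eqref{Eq:Coexact} gives the Hodge decomposition.

Several ingredients are borrowed.
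Correcting $C$ by exact elements goes back to \cite[Remark~2.6]{FKLS}, and adjoining such elements by a tensor product to~\cite{Hajek}.
The use of the full dual of a component of $C$, the shape of the correction in~\eqref{Eq:Coexact}, and (in a slightly more restrictive form) condition~(b) of Proposition~\ref{Prop:Extension} are found in~\cite{Hajek26}.
The square-zero extension of a CDGA by its shifted dual is a known way of producing Poincar\'e duality algebras; see \cite[Section~3]{MSZ} and the references there.
That construction doubles the cohomology, whereas ours preserves it.

For completeness we also deduce the applications to dPD models, over a field of characteristic~$0$.
They correspond to Propositions~\ref{Prop:Existence} and~\ref{Prop:Uniqueness}.

\begin{theorem}[Existence]\label{Thm:3}
A PDGA with 1-connected cohomology has a 1-connected dPD model.
One such model is the nondegenerate quotient of a 1-connected extension of Hodge type, of finite type, of its minimal Sullivan model.
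\end{theorem}

\begin{theorem}[Uniqueness]\label{Thm:4}
Two weakly homotopy equivalent 1-connected dPD algebras $V$ and $V'$ embed into a common connected dPD algebra $V''$ by quasi-isomorphisms that preserve the chain-level orientation.
If $\Hh^2(V)=0$, then $V''$ can be taken 1-connected.
\end{theorem}

Theorem~\ref{Thm:3} is \cite[Theorem~1.3]{Hajek}, a version of \cite[Theorem~1.1]{LS}.
Theorem~\ref{Thm:4} combines \cite[Theorems~1.4 and~1.5]{Hajek} with \cite[Theorem~1.1]{Hajek26}.
The reduction of these two statements to an extension theorem is due to those papers, and we only insert our extension into it.
It uses standard facts on Sullivan algebras.
The proofs of Theorems~\ref{Thm:1} and~\ref{Thm:2} use nothing but linear algebra.

\section{Elementary notions}\label{Sec:2}

Subspaces, complements, and direct sums are graded, and elements are homogeneous, with degree denoted by $|v|$.
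For an interval $I$, we write $V^I$ for the sum of the $V^i$ with $i\in I$, and we set $V^{n/2}\coloneqq0$ if $n$ is odd.
A graded vector space is \emph{of finite type} if it is finite-dimensional in each degree.
A CDGA $V$ is \emph{connected} if $V^0=\K$, and \emph{1-connected} if moreover $V^1=0$.

The \emph{shifted dual} of a cochain complex $V$ is the $\mathbb Z$-graded complex $V^\vee$ given by
\begin{equation}\label{Eq:Dual}
	(V^\vee)^j\coloneqq(V^{n-j})^*,\qquad(\Dd y)(v)\coloneqq(-1)^{|y|+1}y(\Dd v).
\end{equation}
We regard $y\in(V^\vee)^j$ as a functional on $V$ that vanishes outside $V^{n-j}$.
A pairing of degree $n$ on $V$ is \emph{perfect} if $v\mapsto\la v,-\ra$ is a bijection $V\to V^\vee$.

We will use the following fact several times:
\begin{equation}\label{Eq:Graph}
\begin{gathered}
	\text{if $G$ is a complement of $\ker\Dd$ and $\lambda\colon G\to\ker\Dd$ is linear of degree $0$,}\\
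	\text{then $\{g-\lambda(g)\mid g\in G\}$ is a complement of $\ker\Dd$ too.}
\end{gathered}
\end{equation}

\section{Pairings and Hodge decompositions}\label{Sec:3}

Let $(V,\Dd,\Or)$ be an oriented PDGA of degree $n$.
Its pairing is graded symmetric and satisfies $\la\Dd v,w\ra=\pm\la v,\Dd w\ra$, so that $\im\Dd\perp\ker\Dd$.
If $\HH$ is a complement of $\im\Dd$ in $\ker\Dd$, then the pairing is perfect on $\HH\simeq\Hh(V)$.
Hence for each $v\in V$ there is a unique $\pi_\HH(v)\in\HH$ with
\[
	v-\pi_\HH(v)\perp\HH.
\]
The \emph{harmonic projection} $\pi_\HH\colon V\to\HH$ is linear of degree $0$.

As in~\cite{Hajek}, a splitting $V=\HH\oplus\im\Dd\oplus C$ with $\ker\Dd=\HH\oplus\im\Dd$ and $C\perp\HH$ is called a \emph{pre-Hodge decomposition}.
We say that $V^{n/2}$ \emph{has a Hodge decomposition} if there are a complement $\HH^{n/2}$ of $(\im\Dd)^{n/2}$ in $(\ker\Dd)^{n/2}$ and a complement $C^{n/2}$ of $(\ker\Dd)^{n/2}$ in $V^{n/2}$ with $C^{n/2}\perp\HH^{n/2}\oplus C^{n/2}$.

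\begin{lemma}\label{Lem:PreHodge}
Let $\HH$ be a complement of $\im\Dd$ in $\ker\Dd$, and let $G$ be a complement of $\ker\Dd$ in $V$.
Then there is a pre-Hodge decomposition $V=\HH\oplus\im\Dd\oplus C$ with $G\subset\HH\oplus C$.
If $V^{n/2}$ has a Hodge decomposition, then $V$ has a pre-Hodge decomposition with $C^{n/2}\perp C^{n/2}$.
\end{lemma}

\begin{proof}
Take $C\coloneqq\{g-\pi_\HH(g)\mid g\in G\}$ and use~\eqref{Eq:Graph}.
For the second claim, let $\HH$ and $G$ extend the given spaces $\HH^{n/2}$ and $C^{n/2}$.
Then $\pi_\HH$ vanishes on $G^{n/2}$, so this space is left unchanged.
\end{proof}

The \emph{degenerate subspace} $V_\rmdeg\coloneqq\{v\in V\mid v\perp V\}$ is a dg-ideal contained in $\ker\Or$.
The \emph{nondegenerate quotient} $\QQ(V)\coloneqq V/V_\rmdeg$ is therefore a CDGA to which $\Or$ descends.
The next lemma, from \cite[Lemma~2.8]{FKLS}, is needed only in Section~\ref{Sec:5}.

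\begin{lemma}\label{Lem:Quotient}
If $V$ is of Hodge type and of finite type, then $\QQ(V)$ is a dPD algebra and $\pi_\QQ\colon V\to\QQ(V)$ is an orientation preserving quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix a Hodge decomposition and let $v\in V_\rmdeg$ be closed.
Since $v\perp\HH$, it is exact, say $v=\Dd c$ with $c\in C$.
We have $c\perp\HH\oplus C$, and $\la c,\Dd w\ra=\pm\la v,w\ra=0$ for all $w$, so $c\in V_\rmdeg$.
Thus $V_\rmdeg$ is acyclic and $\pi_\QQ$ is a quasi-isomorphism.
The pairing on $\QQ(V)$ is nondegenerate, hence perfect by finite type.
\end{proof}

\section{Extension of Hodge type}\label{Sec:4}

The whole construction is contained in the following proposition.

\begin{proposition}\label{Prop:Extension}
Let $(V,\Dd,\Or)$ be a connected oriented PDGA of degree $n\in\N_0$ over a field $\K$.
Suppose that it has a pre-Hodge decomposition $V=\HH\oplus\im\Dd\oplus C$ for which one of the following holds:
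\begin{enumerate}[label=\textup{(\alph*)}]
	\item $C^{n/2}\perp C^{n/2}$ (an empty condition for odd $n$);
	\item $n=2m\ge4$, $\Char(\K)\neq2$, and $V^1\cdot\HH^m\subset\HH\oplus C$.
\end{enumerate}
Then $V$ has a connected extension of Hodge type $\wh V$, which is of finite type if $V$ is.
If $V$ is 1-connected, then so is $\wh V$, provided that \textup{(a)} holds or $n\neq4$.
\end{proposition}

\begin{proof}
\emph{The algebra.}
Put $A\coloneqq C^{[0,n/2)}$ in case~(a) and $A\coloneqq C^{[0,n/2]}$ in case~(b), and let $B$ be the sum of the remaining components of $C$.
Then
\[
	V=\HH\oplus\Dd A\oplus\Dd B\oplus A\oplus B.
\]
Let $X\subset V^\vee$ consist of the functionals that vanish on all these summands except~$\Dd A$.
Because $\Dd\colon A\to\Dd A$ is bijective, the differential~\eqref{Eq:Dual} maps $X$ isomorphically onto the space of functionals that vanish on all summands except $A$.
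Let $Y\coloneqq X\oplus\Dd X\subset V^\vee$.

If $X^j\neq0$, then $A^i\neq0$ for $i\coloneqq n-1-j$, and therefore
\begin{equation}\label{Eq:Degrees}
	j\ge\tfrac{n-1}{2}\ge i\quad\text{in case (a)},\qquad j\ge m-1\quad\text{in case (b)}.
\end{equation}
Since $C^0=0$, it follows that $Y$ lies in degrees $\ge1$.
If $V^1=0$, it lies in degrees $\ge2$, except possibly in case~(b) with $n=4$.
Make $\K\oplus Y$ into a CDGA by $Y\cdot Y\coloneqq0$, and form the tensor product CDGA
\[
	\wh V\coloneqq(\K\oplus Y)\otimes V=V\oplus YV,
\]
where we write $yv$ for $y\otimes v$.
It has the asserted connectivity, and it is of finite type if $V$ is.

The subspace $YV=XV\oplus(\Dd X)V$ is a dg-ideal with square zero.
By the formula $\Dd(xv)=(\Dd x)v\pm x\,\Dd v$, the differential followed by the projection to $(\Dd X)V$ is an isomorphism $XV\to(\Dd X)V$.
So $\Dd$ is injective on $XV$ and $YV=XV\oplus\Dd(XV)$.
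In particular, $YV$ is acyclic, and the inclusion $V\to\wh V$ and the projection $\pi\colon\wh V\to V$ are quasi-isomorphisms.
Moreover, $\HH$ is a complement of $\im\Dd$ in $\ker\Dd$ also in $\wh V$, and
\begin{equation}\label{Eq:Complement}
	\wh V=\ker\Dd\oplus A\oplus N,\qquad\text{where }N\coloneqq B\oplus XV.
\end{equation}

\emph{The orientation.}
Define $\wh\Or(v+yw)\coloneqq\Or(v)+y(w)$ for $v,w\in V$ and $y\in Y$.
This map vanishes outside degree $n$, and by~\eqref{Eq:Dual} we have
\[
	\wh\Or(\Dd(yw))=(\Dd y)(w)+(-1)^{|y|}y(\Dd w)=0.
\]
Thus $\wh V$ is an oriented PDGA with $\wh\Or|_V=\Or$.
On cohomology, $\pi$ is inverse to the inclusion, so it is a PDGA morphism.
The pairing on $\wh V$ satisfies $\la yv,w\ra=y(vw)$ and $YV\perp YV$.
In view of the descriptions of $X$ and $\Dd X$, this gives
\begin{equation}\label{Eq:Perp}
	X\perp\HH\oplus N\qquad\text{and}\qquad\Dd X\perp\HH\oplus N\oplus\Dd X.
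\end{equation}

\begin{sublemma*}
Every $u\in N$ with $|u|\le n/2$ is perpendicular to $\HH\oplus N$.
\end{sublemma*}

\noindent
Indeed, by~\eqref{Eq:Degrees} and $V^0=\K$, we have $u\in X\oplus C^{n/2}$ in case~(a) and $u\in X\oplus X^{m-1}V^1$ in case~(b).
The summand $X$ is covered by~\eqref{Eq:Perp}.
The other summand lies in degree $n/2$, so it only has to be tested against $\HH^{n/2}\oplus N^{n/2}$.
In case~(a), this space is $\HH^{n/2}\oplus C^{n/2}\oplus X^{n/2}$, and $C^{n/2}$ is perpendicular to it by hypothesis and by~\eqref{Eq:Perp}.
In case~(b), we have $N^m\subset YV\perp X^{m-1}V^1$.
Further, $\la xv,h\ra=x(vh)=0$ for $x\in X$, $v\in V^1$, and $h\in\HH^m$, because $x$ vanishes on $\HH\oplus C$.
This proves the Sublemma.

\smallskip
\emph{The Hodge decomposition.}
Let $\pi_\HH\colon\wh V\to\HH$ be the harmonic projection, and put $N'\coloneqq\{u-\pi_\HH(u)\mid u\in N\}\subset\HH\oplus N$.
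We claim that
\begin{equation}\label{Eq:Isotropic}
	N'\oplus\Dd X\ \perp\ \HH\oplus N'\oplus\Dd X.
\end{equation}
By~\eqref{Eq:Perp} and the definition of $\pi_\HH$, only $N'\perp N'$ needs proof.
If the degrees of $u,u'\in N$ add up to $n$, then one of them, say $|u|$, is at most $n/2$.
The Sublemma then gives $\pi_\HH(u)=0$ and $u\perp u'-\pi_\HH(u')$, as required.

Every functional on $A$ is the restriction of a unique element of $\Dd X$.
Hence there is a linear map $\phi\colon\wh V\to\Dd X$ of degree $0$ such that
\[
	\la\phi(w),a\ra=\la w,a\ra\qquad\text{for all }w\in\wh V,\ a\in A.
\]
By graded symmetry, $\la a,\phi(w)\ra=\la a,w\ra$ as well.
For $a\in A$, put $\mu(a)\coloneqq0$ in case~(a) and $\mu(a)\coloneqq\frac12\phi(a)$ in case~(b).
In case~(a) we have $A\perp A$ for degree reasons, so in both cases $\la\mu(a),a'\ra+\la a,\mu(a')\ra=\la a,a'\ra$.
Define
\begin{equation}\label{Eq:Coexact}
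	\wh C\coloneqq\{a-\mu(a)\mid a\in A\}\oplus\{u-\phi(u)\mid u\in N'\}.
\end{equation}
This is a complement of $\ker\Dd$ by~\eqref{Eq:Complement} and~\eqref{Eq:Graph}, and it is perpendicular to $\HH$ by $A\perp\HH$ and~\eqref{Eq:Isotropic}.
Finally, for $a,a'\in A$ and $u,u'\in N'$, relation~\eqref{Eq:Isotropic} yields
\begin{align*}
	\la a-\mu(a),\,a'-\mu(a')\ra&=\la a,a'\ra-\la\mu(a),a'\ra-\la a,\mu(a')\ra=0,\\
	\la u-\phi(u),\,a-\mu(a)\ra&=\la u,a\ra-\la\phi(u),a\ra=0,\\
	\la u-\phi(u),\,u'-\phi(u')\ra&=0.
\end{align*}
So $\wh C\perp\wh C$, and $\wh V=\HH\oplus\im\Dd\oplus\wh C$ is a Hodge decomposition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:1} and~\ref{Thm:2}]
If $n$ is odd or $V^{n/2}$ has a Hodge decomposition, then Lemma~\ref{Lem:PreHodge} provides a pre-Hodge decomposition satisfying~(a).
This proves Theorem~\ref{Thm:2}, and it proves Theorem~\ref{Thm:1} for odd $n$ and for even $n\ge4$ in characteristic~$2$.
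In the remaining cases of Theorem~\ref{Thm:1}, take any pre-Hodge decomposition.
If $n\in\{0,2\}$, then $C^{n/2}=0$, so (a) holds.
If $n\ge4$ is even and $\Char(\K)\neq2$, then (b) holds because $V^1=0$.
\end{proof}

\begin{remark}
The extensions in~\cite{Hajek,Hajek26} are free over $V$, although the theorems do not ask for this.
In characteristic~$0$, freeness is easily restored.
Pull back $\wh\Or$ along the quotient map $\Lambda Y\otimes V\to\wh V$.
As a complex, $\Lambda Y\otimes V$ is the direct sum of $\wh V$ and $\Lambda^{\ge2}Y\otimes V$.
The second summand is acyclic and lies in the degenerate subspace.
Adding to $\wh C$ any complement of $\ker\Dd$ in this summand gives a Hodge decomposition of $\Lambda Y\otimes V$.
\end{remark}

\section{Differential Poincar\'e duality models}\label{Sec:5}

\begin{assumption}
Throughout this section, $\Char(\K)=0$.
\end{assumption}

We use the following facts from~\cite{FHT}.
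\begin{enumerate}[label=(S\arabic*)]
	\item A CDGA $V$ whose cohomology is 1-connected and of finite type has a minimal Sullivan model $\rho\colon\Lambda U\to V$ with $U$ of finite type and in degrees $\ge2$ \cite[Proposition~12.2]{FHT}. By minimality, $\Dd U^2=0$ and $U^2\simeq\Hh^2(V)$.
	\item A morphism from a Sullivan algebra lifts through any quasi-isomorphism up to homotopy, and homotopic morphisms agree on cohomology \cite[Propositions~12.8 and~12.9]{FHT}.
	\item For $\Lambda U$ as in (S1), the multiplication $\Lambda U\otimes\Lambda U\to\Lambda U$ extends to a quasi-isomorphism $D'\to\Lambda U$, where $D'=\Lambda U\otimes\Lambda U\otimes\Lambda\bar U$ is a relative Sullivan algebra over $\Lambda U\otimes\Lambda U$ with $\bar U^i=U^{i+1}$ and $\Dd\bar u=u\otimes1-1\otimes u$ for $u\in U^2$ \cite[Section~15\,(c), Example~1]{FHT}.
	\item If $D'$ is a relative Sullivan algebra over $R$ and $R\to S$ is a quasi-isomorphism of connected CDGAs, then so is $D'\to S\otimes_RD'$ \cite[Lemma~14.2]{FHT}.
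\end{enumerate}
Note also that a cohomology orientation always lifts to chain level: extend it by zero on a complement of $\ker\Dd$.

\begin{proposition}\label{Prop:Existence}
Let $V$ be a PDGA with 1-connected cohomology and minimal Sullivan model $\rho\colon\Lambda U\to V$, and orient $\Lambda U$ by a lift of $\Or_*\circ\rho_*$.
Then $\Lambda U$ has a 1-connected extension of Hodge type $W$ of finite type, and
\[
	V\xleftarrow{\ \rho\circ\pi\ }W\xrightarrow{\ \pi_\QQ\ }\QQ(W)
\]
exhibits $\QQ(W)$ as a 1-connected dPD model of $V$.
\end{proposition}

\begin{proof}
By (S1), $\Lambda U$ is 1-connected and of finite type.
For $n\neq4$, Theorem~\ref{Thm:1} provides $W$.
For $n=4$, we have $C^2=0$ in any pre-Hodge decomposition because $\Dd U^2=0$, so case~(a) of Proposition~\ref{Prop:Extension} provides $W$.
Now apply Lemma~\ref{Lem:Quotient}.
\end{proof}

\begin{proposition}\label{Prop:Uniqueness}
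Let $V$ and $V'$ be weakly homotopy equivalent 1-connected dPD algebras of degree $n$.
Then there are a connected dPD algebra $V''$, 1-connected if $\Hh^2(V)=0$, and injective quasi-isomorphisms $\iota\colon V\to V''$ and $\iota'\colon V'\to V''$ that preserve the chain-level orientation.
\end{proposition}

\begin{proof}
If $n\le4$, then $V^1=V^{n-1}=0$ forces $\Dd=0$, and likewise for $V'$.
The zig-zag then induces an orientation preserving isomorphism $V'\simeq V$, and we take $V''\coloneqq V$.

Let $n\ge5$.
By (S1) and (S2), there are quasi-isomorphisms $\rho\colon\Lambda U\to V$ and $\rho'\colon\Lambda U\to V'$ with $\Or_*\circ\rho_*=\Or'_*\circ\rho'_*$.
Following~\cite{LS}, we take $D'$ from (S3) and put
\[
	D\coloneqq(V\otimes V')\otimes_{\Lambda U\otimes\Lambda U}D'=V\otimes V'\otimes\Lambda\bar U.
\]
This CDGA is connected and of finite type, with $D^1=\bar U^1\simeq\Hh^2(V)$.
The map $\psi\colon D'\to D$ is a quasi-isomorphism by (S4).
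The two inclusions $j,j'\colon\Lambda U\to D'$ are sections of the quasi-isomorphism $D'\to\Lambda U$, so they induce the same isomorphism on cohomology.
The inclusions $f\colon V\to D$ and $f'\colon V'\to D$ satisfy $f\circ\rho=\psi\circ j$ and $f'\circ\rho'=\psi\circ j'$.
Hence they are quasi-isomorphisms with $f_*\circ\rho_*=f'_*\circ\rho'_*$.
Orienting $D$ by a lift of $\Or_*\circ f_*^{-1}$ makes both of them PDGA morphisms.

If $n$ is odd, then $D$ satisfies~(a) of Proposition~\ref{Prop:Extension}.
If $n=2m$, we verify~(b) by the computation of \cite[Lemma~3.1]{Hajek26}.
Choose $\HH\subset V\subset D$ and a basis $(u_\alpha)$ of~$U^2$.
An element of $D^1\cdot\HH^m$ has the form $z=\sum_\alpha\bar u_\alpha h_\alpha$ with $h_\alpha\in\HH^m$, and the component of $\Dd z$ in $V^m\otimes V'^2$ is $-\sum_\alpha h_\alpha\otimes\rho'(u_\alpha)$.
The $\rho'(u_\alpha)$ are linearly independent, so $\Dd z=0$ implies $z=0$.
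Therefore $D^1\cdot\HH^m$ lies in a complement $G$ of $\ker\Dd$, and Lemma~\ref{Lem:PreHodge} gives a pre-Hodge decomposition satisfying~(b).

In either case, $D$ has a connected extension of Hodge type $\wh D$ of finite type, which is 1-connected if $\Hh^2(V)=0$.
By Lemma~\ref{Lem:Quotient}, $V''\coloneqq\QQ(\wh D)$ is a dPD algebra, and $\iota\coloneqq\pi_\QQ\circ f$ and $\iota'\coloneqq\pi_\QQ\circ f'$ are PDGA quasi-isomorphisms.
Since $V^{n+1}=0$, every element of $V^n$ is closed, so $\iota$ preserves the chain-level orientation.
It then preserves the nondegenerate pairing of $V$ and is therefore injective.
The same applies to $\iota'$.
\end{proof}

\end{document}
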